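\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}
\makeatletter
\renewcommand{\subsubsection}{\@startsection{subsubsection}{3}{0mm}{2ex}{0mm}{\normalfont\normalsize\itshape}}
\makeatother
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{kor}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\Tors}{\mathrm{Tors}\,}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\proof}{{\it Proof.\quad}}
\newcommand{\hB}{\hspace*{\fill}$\Box$\par}

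\title{On the topology of $T$-duality with singular fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the $T$-duality isomorphism in twisted $K$-theory from torus bundles to torus fibrations with singular fibers. In dimension three it holds for all dual pairs of Gross's well-behaved fibrations, also in the presence of $H$-flux. This answers a question of Treumann. It implies that topological mirror Calabi--Yau threefolds with sections exchange $K^0$ with $K^1$, and even with odd integral cohomology, including the $2$-torsion. In arbitrary dimension we prove the isomorphism for singularities of toric type.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Summary}

\subsubsection{}
Bunke and Schick proved that $T$-dual circle bundles with $H$-flux have isomorphic twisted $K$-theory, and that the same is true for every $T$-admissible twisted cohomology theory \cite[Theorem 3.13]{bs}. We prove such a theorem for fibrations by tori in which some fibers degenerate. Fibrations of this kind underlie the Strominger--Yau--Zaslow picture of mirror symmetry.

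\subsubsection{}
The main step is to extend the Poincar\'e bundle, as a $K$-homology class, over the singular fibers. For fibers of dimension at most three we do this under purely topological hypotheses. In higher dimensions we do it for singularities modelled on products of the varieties $x_0\cdots x_k=1+y_1+\dots+y_m$.

\subsubsection{}
In dimension three we also construct duals in the presence of flux, and we deduce integral cohomological mirror symmetry.

\subsection{Description of the results}

\subsubsection{}
The isomorphism of \cite{bem,bs} was generalized to principal $U(1)^n$-bundles by Bunke, Rumpf and Schick \cite{brs}, and to torus bundles with monodromy by Baraglia \cite{bar}. Baraglia names the case of singular fibers as his motivation and leaves it open. Circle actions with fixed points are treated in \cite{mw}, where the space is replaced by its Borel construction. In algebraic geometry, Poincar\'e sheaves over singular fibers are known for elliptic fibrations \cite{bm} and for compactified Jacobians \cite{ar}. These do not apply to tori of odd dimension.

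\subsubsection{}
Gross \cite{g2} introduced the class of \emph{well-behaved} singular $T^3$-fibrations. He constructed duals of the semistable ones, and showed that the quintic and its mirror form such a dual pair. For dual simple fibrations with sections and $H^1(X,\Z)=0$ he had proved in \cite[Theorem 3.10]{g1} that
$$H^{even}(X,\Z[1/2])\cong H^{odd}(\hat X,\Z[1/2])\ .$$
In \cite[Section 1]{g3} he expects this to hold over $\Z$.

Treumann \cite{tr} lists the isomorphism $K^0(X)\cong K^1(\hat X)$ for mirror threefolds as an open problem. He proves it for some flat examples without singular fibers. For toric hypersurfaces it follows from the case-by-case computation \cite{bk}. In \cite[Section 3.3]{tr} he asks for the Poincar\'e class in $K_{9}(X\times_B\hat X)$ for a dual pair of Gross's fibrations.

\subsubsection{}
Our main result is Theorem \ref{main}. Consider two simple $T^n$-fibrations with twists which are $T$-dual away from the discriminant, and untwisted near it. Suppose that $n\le 3$ and the fibrations are admissible in the sense of Gross, or that $n$ is arbitrary and the singularities are toric. Then the $T$-duality transformation extends over the discriminant and gives an isomorphism
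$$K^*(X,\cH)\cong K^{*-n}(\hat X,\hat\cH)\ .$$
The theorem holds with coefficients in any $K$-module. This covers all $T$-admissible theories which are represented by spectra (see \ref{adm}). The theorem for bundles is the case of an empty discriminant.

\subsubsection{}
For $n=3$ we obtain the class requested by Treumann. Corollary \ref{mirror} gives the isomorphisms in $K$-theory, and removes the factor $1/2$ from Gross's theorem, for well-behaved Calabi--Yau pairs. Proposition \ref{exist} provides duals in the twisted case.

\subsubsection{}
As in \cite{tr}, we regard $K$-theory as a sheaf of spectra on the base. For $n\le3$ the obstruction to extending the transformation lives on a graph, and it is killed by a splitting of homotopy sheaves. For larger $n$ this argument is not available. There we show that the obstruction is the class of a Dirac operator which can be made invertible along small torus orbits. The deformation used for this is due to Fujita, Furuta and Yoshida \cite{ffy}.

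\subsubsection{}
One would like to have the theorem for all simple admissible fibrations in all dimensions. We do not prove this. For $n\ge4$ we need the local torus actions of Definition \ref{toric}. Moreover, the condition that the twists are trivial near the discriminant is then a real restriction. We verify Definition \ref{toric} for the standard local models. The construction of compact fibrations from these models for $n\geq4$ is announced in \cite{rz2}; we neither prove nor use it.

\section{$T$-duality for singular fibrations}

\subsection{Simple fibrations}

\subsubsection{}\label{nota}
Let $K$ be the complex $K$-theory spectrum. We use sheaves of $K$-modules and the operations $g^*,g_*,g_!,g^!$ on them \cite{vo}. The homotopy sheaves are denoted by $\pi_*$. We suppress shifts and Bott periodicity from the notation.

For a topological submersion $g:Y\to B$ put $g_\sharp:=g_!g^!$. The stalks of $g_\sharp K$ are the $K$-homology spectra of the fibers. If $h:Y'\to B$ is proper, then adjunction and base change identify homotopy classes of maps $g_\sharp K\to h_*K$ with classes in $K^*(Y\times_BY')$. The same holds with $\Z$ in place of $K$.

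\subsubsection{}
Let $B$ be a finite simplicial complex. Let $\Delta\subset B$ be a subcomplex of dimension $\le n-2$ which has an open neighborhood $N$ that is an oriented $n$-manifold. We shrink $N$ whenever convenient. Put $B_0:=B\setminus\Delta$ and $N_0:=N\setminus \Delta$, and let $j:B_0\to B$ be the inclusion.

\begin{ddd}
A \emph{torus fibration} is a map $f:X\to B$ from a compact metrizable space which is a bundle $X_0\to B_0$ of oriented $n$-tori over $B_0$. It comes with an open subset $X^\#\supset X_0$ on which $f$ restricts to a topological submersion $f^\#$ with non-empty connected fibers.

It is \emph{simple} if $R^qf_*\Z\to j_*j^*R^qf_*\Z$ is an isomorphism for all $q$.

It is \emph{admissible} if $\dim(X_b\setminus X_b^\#)\le n-2$ for all $b$, and if $X^\#$ is, locally over $B$, the quotient of a vector bundle of rank $n$ by a sheaf of lattices.
\end{ddd}

We write $\Lambda_0$ for the local system of the groups $H_1(X_b,\Z)$ on $B_0$, and put $\Lambda:=j_*\Lambda_0$. Gross's well-behaved fibrations of dimension two and three are admissible by definition, and they are simple by \cite[Theorem 1.3]{g2}.

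\begin{lem}\label{simple}
If $f$ is simple, then $\pi_*f_*K$ has a finite filtration with quotients $R^qf_*\Z\otimes K_*$, and $\pi_*f_*K\to j_*j^*\pi_*f_*K$ is an isomorphism.
\end{lem}
\proof
The Atiyah--Hirzebruch spectral sequences of the fibers form a spectral sequence of sheaves. It degenerates over $B_0$. Since $R^qf_*\Z$ has no sections supported on $\Delta$, it degenerates everywhere. Over $B_0$ the filtration splits, because the $K$-theory of a torus is naturally the exterior algebra on its first cohomology. So $j_*$ carries the filtration quotients over $B_0$ to those of $j_*j^*\pi_*f_*K$. Now apply the five-lemma. \hB

\subsection{Dual pairs}

\subsubsection{}
Let $f:X\to B$ and $\hat f:\hat X\to B$ be simple torus fibrations with a perfect pairing $\Lambda_0\otimes\hat\Lambda_0\to\Z$. Put $\Omega:=X\times_B\hat X$, with projections $p$ and $\hat p$. On each smooth fiber of $\Omega$ the pairing defines the \emph{Poincar\'e class} in $H^1(X_b,\Z)\otimes H^1(\hat X_b,\Z)$.

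Suppose that $\sigma$ and $\hat\sigma$ are sections of $X^\#$ and $\hat X^\#$ over an open set $U$. A \emph{normalized Poincar\'e bundle} over $U\cap B_0$ is a line bundle on $\Omega$ which has the Poincar\'e class on the fibers and is trivial on $X\times_B\hat\sigma$ and on $\sigma\times_B\hat X$. It is unique up to isomorphism, since the cohomology of the smash product of two tori starts in degree two.

\begin{lem}\label{poinc}
There is a line bundle $P$ on $X^\#\times_U\hat X$ which is trivial on $X^\#\times_U\hat\sigma$ and on $\sigma\times_U\hat X$, and which is the normalized Poincar\'e bundle over $U\cap B_0$.
\end{lem}
\proof
The sections split off a summand $\Z$ from $f^\#_\sharp\Z$ and from $R\hat f_*\Z$. The first complement is concentrated in cohomological degrees $\le-1$. Its top sheaf equals $\Lambda_0$ over $B_0$, and hence maps to $\Lambda$. The second complement is concentrated in degrees $\ge1$, and its bottom sheaf is $R^1\hat f_*\Z=\Lambda$. We obtain a map $f^\#_\sharp\Z\to\Lambda[1]\to R\hat f_*\Z[2]$. By \ref{nota} this is a class in $H^2(X^\#\times_U\hat X,\Z)$. It has the required restrictions by construction. \hB

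\subsubsection{}
Twists are understood as in \cite[Section 3.1]{bs}. They are classified by $H^3(-,\Z)$, and an automorphism of the trivial twist is a line bundle.

\begin{ddd}\label{diagram}
A \emph{$T$-duality diagram} consists of twists $\cH$ on $X$ and $\hat\cH$ on $\hat X$, and an isomorphism $u:\hat p^*\hat\cH\to p^*\cH$ over $B_0$, with the following properties.
\begin{enumerate}
\item For $b\in B_0$ there are trivializations of the twists on $X_b$ and $\hat X_b$ under which $u$ becomes a line bundle with the Poincar\'e class.
\item Over $N$ there are sections of $X^\#$ and $\hat X^\#$, and trivializations of the twists, under which $u$ becomes the normalized Poincar\'e bundle over $N_0$.
\end{enumerate}
\end{ddd}

The first condition is the one used in \cite{brs,bar}. By Lemma \ref{poinc}, two dual fibrations with global sections form a $T$-duality diagram with trivial twists.

\subsection{The $T$-duality isomorphism}

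\subsubsection{}\label{ori}
Let $F$ be the sheaf $U\mapsto K(f^{-1}U,\cH)$, and define $\hat F$ in the same way. Given a $K$-orientation of the fibers of $X_0\to B_0$, we have the transformation of degree $-n$
$$T_0:=\hat p_!\circ u^*\circ p^*:j^*F\to j^*\hat F\ .$$
It is an equivalence \cite{bs,brs,bar}. Indeed, on each stalk it is a tensor power of the transformation for the circle.

Over $N_0$ we prescribe the orientation. In case (a) below it is the one given by a framing of $\Lambda_0\otimes\R$ (Lemma \ref{orient}). In case (b) it is the one given by the spin structures of $X$ and $N$. We assume that it extends over $B_0$. This is automatic in case (a) if $B$ is a closed oriented manifold (see \ref{autom}), and in case (b) if the spin structures are globally defined.

\begin{theorem}\label{main}
Consider a $T$-duality diagram of simple torus fibrations. Assume that
\begin{itemize}
\item[(a)] $n\le3$ and both fibrations are admissible, or
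\item[(b)] the singularities are toric in the sense of Definition \ref{toric}.
\end{itemize}
Then $T_0$ extends to an equivalence $T:F\to\hat F$ over $B$. In particular, for $E=K$ and for every other $K$-module $E$,
$$E^*(X,\cH)\cong E^{*-n}(\hat X,\hat\cH)\ .$$
\end{theorem}
\proof
Over $N$ we use the trivializations of Definition \ref{diagram}, so that $F=f_*K$ and $\hat F=\hat f_*K$. Propositions \ref{ext3} and \ref{extn} below show that $T_0|_{N_0}$ extends, up to homotopy, to a map over $N$. Gluing this map with $T_0$ gives $T$.

The map $\pi_*T$ is an isomorphism over $B_0$. By Lemma \ref{simple} it is an isomorphism everywhere. Since $B$ has finite dimension, $T$ is an equivalence. Finally, $F\otimes_KE$ is the sheaf of twisted $E$-cohomology, as one checks on stalks using the compactness of the fibers. \hB

\subsubsection{}\label{adm}
Suppose that a twisted cohomology theory is represented by a spectrum $E$ with an action of $K(\Z,2)$. The map which defines $T$-admissibility in \cite{bs} acts on $E^*(S^1)=E^*\oplus E^{*-1}$ by a triangular matrix. Up to sign, its diagonal entries are $1$ and the Bott class of $K(\Z,2)$. By Snaith's theorem $K=\Sigma^\infty_+K(\Z,2)[\beta^{-1}]$ \cite{sn}, the theory is therefore $T$-admissible exactly if the action comes from a $K$-module structure. Compare \cite{lsw}.

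\section{Fibers of dimension at most three}

\subsection{Orientations}

\subsubsection{}
In this section $n\le3$, both fibrations are simple and admissible, and $N$ is a regular neighborhood of the graph $\Delta$. In 3.1 and 3.2 we work over $N$. The following observation is taken from \cite[Theorem 2.4]{g1}.

\begin{lem}\label{latt}
The map $R^qf^\#_!\Z\to R^qf_*\Z$ is an isomorphism for $q=n-1,n$. In particular $H_1(X_b^\#,\Z)=\Lambda_b$.
\end{lem}
\proof
Since $\dim(X_b\setminus X^\#_b)\le n-2$, the map is bijective for $q=n$ and surjective for $q=n-1$. By Poincar\'e duality $R^{n-1}f^\#_!\Z$ is locally the sheaf of lattices in the definition of admissibility. Its sections are continuous sections of a vector bundle, so none of them is supported on $\Delta$. This gives injectivity. \hB

\begin{lem}\label{orient}
The bundle $\Lambda_0\otimes\R$ is trivial over $N_0$. All framings define the same $K$-orientation of $X_0\to N_0$ up to sign, and this orientation extends to the submersion $f^\#$.
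\end{lem}
\proof
Let $\cO:=(f^{\#})^!\bS$ be the relative dualizing spectrum. It is a stable spherical fibration on $X^\#$. For a bundle of closed manifolds it depends only on the fiber homotopy type. The section $\sigma$ determines a fiber homotopy equivalence of $X_0$ with the linear torus bundle, up to contractible choice. Hence $\cO':=\cO\otimes (f^{\#})^*\sigma^*\cO^{-1}$ is canonically trivialized over $X_0\cup\sigma$.

Choose a local presentation of $X^\#$ as a quotient of a vector bundle, with $\sigma$ as zero section. Translation then extends the trivialization over this chart. We compare two such extensions near an interior point $b$ of an edge of $\Delta$. There the cofiber of $X_0\cup\sigma\to X^\#$ is $\Sigma^2X_b^\#$. So the extensions differ by an element of the finite group $[\Sigma^2X_b^\#,GL_1(\bS)]$. This element maps to zero in $[\Sigma^2X^\#_b,GL_1(K)]=\tilde K^0(\Sigma^2X_b^\#)$, which is torsion-free because $X_b^\#$ is homotopy equivalent to a torus. Thus the local trivializations of $\cO'\otimes K$ are homotopic on the overlaps. A graph has fine covers without triple overlaps, so they can be glued.

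The fibration $\sigma^*\cO$ is oriented and $N$ is homotopy equivalent to a graph, so $\sigma^*\cO$ is trivial. We get a $K$-orientation of $f^\#$ which, over $N_0$, comes from a stable fiber homotopy trivialization of $\Lambda_0\otimes\R$.

The components of $N_0$ are homotopy equivalent to circles or to closed oriented surfaces. Since $w_2(\Lambda_0\otimes\R)=0$, a framing exists. Two stable fiber homotopy trivializations differ by an element of the finite group $[N_0,GL_1(\bS)]$. On each component of $N_0$ the only units of finite order in $K^0$ are $\pm1$. This proves the remaining assertions. \hB

\subsubsection{}\label{autom}
Let $B$ be a closed oriented $n$-manifold. A framing over $N_0$ extends $\Lambda_0\otimes\R$ to a bundle on $B$. This bundle has a $Spin^c$-structure since $H^3(B,\Z)$ is torsion-free. The structure is trivial over $N$ since $H^2(N,\Z)=0$. So the orientation required in \ref{ori} exists.

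\subsection{Extension over the discriminant}

\subsubsection{}
Put $G:=f^\#_\sharp K$ and $\hat G:=\hat f^\#_\sharp K$. The orientations of Lemma \ref{orient}, followed by extension by zero, give maps
$$e:G\to F\ ,\qquad \hat e:\hat G\to\hat F\ .$$
Lemma \ref{poinc} extends the Poincar\'e bundle to $X^\#\times_N\hat X$. With the roles exchanged, it extends the inverse bundle to $X\times_N\hat X^\#$. By \ref{nota} these two line bundles are maps
$$t:G\to\hat F\ ,\qquad \hat t:\hat G\to F\ .$$
All four maps are defined over the whole of $N$.

\begin{lem}\label{inv}
Over $N_0$ we have $T_0\circ e\simeq\pm t$ and $T_0\circ\hat t\simeq\pm\hat e$.
\end{lem}

\begin{lem}\label{split}
The map $(e,\hat t):\pi_*(G\oplus\hat G)\to\pi_*F$ is a split epimorphism of sheaves.
\end{lem}

\begin{lem}\label{ghost}
Let $A'\to A$ be a map of sheaves of $K$-modules on a finite graph. Assume that both sheaves are locally constant on the open edges and have stalks with free homotopy groups. If $\pi_*A'\to\pi_*A$ is a split epimorphism, then $[A,C]\to[A',C]$ is injective for every sheaf of $K$-modules $C$.
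\end{lem}

\begin{prop}\label{ext3}
In case (a), $T_0$ extends to a map $F\to\hat F$ over $N$.
\end{prop}
\proof
Let $C$ be the cofiber of $\hat F\to j_*j^*\hat F$. It is supported on $\Delta$. We must show that
$$o:F\to j_*j^*F\xrightarrow{T_0}j_*j^*\hat F\to C$$
is null-homotopic. By Lemma \ref{inv} the maps $T_0\circ e$ and $T_0\circ\hat t$ extend over $N$. Hence $o\circ e$ and $o\circ\hat t$ vanish.

The homotopy sheaves of $F$, $G$ and $\hat G$ have free stalks and are locally constant on the open edges of $\Delta$. For $F$ this follows from Lemma \ref{simple}. For $G$ and $\hat G$ it follows from Lemma \ref{latt}, since $K_*(X_b^\#)$ is the exterior algebra on $\Lambda_b$. Lemmas \ref{split} and \ref{ghost}, applied on $\Delta$, now give $o=0$. \hB

If $\hat X$ is $K$-oriented, then maps $F\to\hat F$ of degree $-n$ are classes in $K_{3n}(\Omega)$; see \cite[Section 2]{tr} or \ref{kernel}. So in the untwisted case $T$ is the class asked for in \cite{tr}.

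\subsubsection{}
We prove Lemma \ref{inv}. The first relation is the definition of integration along the fibers.

The second is Mukai's inversion formula \cite{mu} in families. We may replace both bundles by linear ones. The map $\hat e$ is invertible over $N_0$. By the multiplicativity of $P$, the composition $T_0\circ\hat t\circ\hat e^{-1}$ has the kernel $d^*\hat p_!P$, where $d:\hat X\times_{N_0}\hat X\to\hat X$ is the difference map. The class $\hat p_!P$ is the index of a family of flat Dirac operators. At $\hat x$ the operator acts on the Fourier mode $k\in\hat\Lambda_0$ by Clifford multiplication with a non-zero multiple of $k+\hat x$. It is invertible away from the zero section, and near this section the mode $k=0$ is the Thom class. Hence $\hat p_!P=\pm\hat\sigma_!1$. The kernel is therefore the class of the diagonal, up to sign. \hB

\subsubsection{}
We prove Lemma \ref{split}. The classes of points and of loops give natural maps $\Z\to\pi_0G$ and $\Lambda\to\pi_1G$, and similarly for $\hat G$. We use the filtration of Lemma \ref{simple}.

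By Lemma \ref{latt}, $e$ sends the point class to a generator of $R^nf_*\Z$. It sends $\Lambda$ into filtration $n-1$, inducing an isomorphism onto $R^{n-1}f_*\Z$. The map $\hat t$ sends the point class to $1$. It sends $\hat\Lambda$ into filtration $1$, inducing $\pm$ the isomorphism $\hat\Lambda\cong R^1f_*\Z$. This last statement can be checked over $N_0$, where it is the definition of the Poincar\'e class.

For $n=3$ the composition
$$(\Z\oplus\Lambda\oplus\Z\oplus\hat\Lambda)\otimes K_*\to\pi_*(G\oplus\hat G)\to\pi_*F$$
is thus an isomorphism on associated graded sheaves, and hence an isomorphism. For $n=2$ omit the summand $\hat\Lambda$. For $n=1$ the set $\Delta$ is empty. \hB

\subsubsection{}
We prove Lemma \ref{ghost}. For a $K$-module $E$ and an open set $U$, let $E_U$ be the constant sheaf on $U$ extended by zero. Let $v$ run through the vertices and $l$ through the open edges, and let $St(v)$ be the open star. There is a natural cofiber sequence
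$$\bigoplus_{v<l}(A_v)_l\to\bigoplus_v(A_v)_{St(v)}\oplus\bigoplus_l(A_l)_l\to A\ ,$$
as one verifies on stalks. If $\pi_*E$ is free, then $[E_U,C]=\Hom_{K_*}(\pi_*E,\pi_*C(U))$. We obtain a natural exact sequence
$$0\to\mathrm{coker}\,\delta_A\to[A,C]\to\ker\delta_A\to0\ ,$$
where $\delta_A$ is a homomorphism between such $\Hom$-groups which depends functorially on the sheaf $\pi_*A$ alone. A split epimorphism $\pi_*A'\to\pi_*A$ induces split injections on both outer terms. So it induces an injection on the middle term. \hB

\subsection{Existence of duals}

\subsubsection{}
The next result combines Gross's construction of dual singular fibers with the classifying space method of \cite{bs,brs}.

\begin{prop}\label{exist}
Let $f:X\to B$ be a well-behaved $T^3$-fibration with semistable fibers over a closed oriented $3$-manifold. Let $\cH$ be a twist on $X$ which is trivial over the $1$-skeleton of a triangulation of $(B,\Delta)$. Then $(X,\cH)$ is part of a $T$-duality diagram in which $\hat f$ is well-behaved.
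\end{prop}
\proof
By \cite[Corollary 2.2]{g2}, the linear torus bundle dual to $X_0$ has a well-behaved compactification $J\to B$. Over a small regular neighborhood $N'$ of the $1$-skeleton we can choose sections of $X^\#$ and $J^\#$, because their fibers are connected. We also choose a trivialization of $\cH$ there. Lemma \ref{poinc} gives a $T$-duality diagram over $N'$.

Let $\mathfrak P$ be the space of automorphisms of the torus $\T$ with its trivial twist. Let $\mathfrak T$ be the space of automorphisms of the diagram $(\T,\hat\T,P)$ over a point. The homotopy fiber of $\mathfrak T\to\mathfrak P$ over the identity is the homotopy fiber over $P$ of
$$\mathrm{Aff}(\hat\T)\times\Map(\hat\T,K(\Z,2))\to\Map(\T\times\hat\T,K(\Z,2))\ ,\qquad(g,L)\mapsto(1\times g)^*P\otimes L\ .$$
This map is injective on $\pi_0$ and bijective on all higher homotopy groups. Hence the fiber is contractible, and $B\mathfrak T\to B\mathfrak P$ is a covering up to homotopy.

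The space $B_0$ arises from $N'\setminus\Delta$ by attaching cells of dimension two and three. So the lift over $N'\setminus\Delta$ of the classifying map of $(X_0,\cH)$ extends over $B_0$. We glue the resulting dual affine bundle, with its twist, to $J|_{N'}$. \hB

\section{Toric singularities}

\subsection{The kernel and its boundary}

\subsubsection{}
In this section $n$ is arbitrary and we work over $N$. Assume that $N$, $X$ and $\hat X$ are smooth spin manifolds. The maps $f$ and $\hat f$ need only be continuous. Assume that over $N_0$ the fibrations are identified with the linear torus bundles of $\Lambda_0$ and $\hat\Lambda_0$, with zero sections $\sigma$ and $\hat\sigma$. Over $U\cap N_0$, an element $\lambda\in\Lambda(U)$ then defines a circle action on $X$ and a character $\theta_\lambda:\hat X\to U(1)$.

\begin{ddd}\label{toric}
The singularities are \emph{toric} if there exist
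\begin{itemize}
\item closed sets $\Sigma_1,\dots,\Sigma_r$ with union $X\setminus X^\#$, and $\hat\Sigma_1,\dots,\hat\Sigma_r$ with union $\hat X\setminus\hat X^\#$,
\item finitely many open sets $U_a\subset N$ covering $\Delta$,
\item sublattices $V_i^a\subset\Lambda(U_a)$ and $\hat V^a_i\subset\hat\Lambda(U_a)$ for $1\le i\le r$,
\end{itemize}
such that the following conditions hold, also with the roles of $X$ and $\hat X$ exchanged. Put $Z:=\bigcup_i\Sigma_i\times_N\hat\Sigma_i$ and $W:=\Omega\setminus Z$.
\begin{enumerate}
\item For $\lambda\in V_i^a$ the circle action extends smoothly to $f^{-1}U_a$, preserves each $\Sigma_l$, and lifts to the spin structure. The character $\theta_\lambda$ extends continuously to $\hat f^{-1}U_a$. On overlaps, every $V_i^a$ annihilates every $\hat V_l^{a'}$.
\item For $x\in X$, the torus spanned by all $V_i^a$ with $f(x)\in U_a$ and $x\notin\Sigma_i$ acts with finite stabilizer at $x$.
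\item If $(x,\hat x)\in\Sigma_i\times_N\hat\Sigma_i$ lies over $U_a$, then there is a $\lambda\in V_i^a$ whose circle fixes $x$ and for which $\theta_\lambda(\hat x)\ne1$.
\item $W$ is a topological $3n$-manifold, and the complement of $X^\#\times_N\hat X^\#$ in $W$ has dimension $\le3n-4$.
\end{enumerate}
\end{ddd}

One should think of $V_i^a$ as the vanishing cycles of the branch $\Sigma_i$. Examples are given in \ref{models}.

\subsubsection{}\label{kernel}
By condition 4, the bundle $P$ of Lemma \ref{poinc} extends from $X^\#\times_N\hat X^\#$ to $W$. It extends further to a neighborhood of $W$ in the smooth manifold $Y\setminus Z$, where $Y:=X\times\hat X$.

Let $\tau\in K^n(Y,Y\setminus\Omega)$ be the pull-back of the Thom class of the diagonal in $N\times N$. We write $K_*$ for locally finite Steenrod $K$-homology. The Poincar\'e dual of $P\tau$ is a class
$$\kappa\in K_{3n}(W)\ .$$

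A class $\xi\in K_{3n}(\Omega)=K^n(Y,Y\setminus\Omega)$ defines a map of sheaves $F\to\hat F$. It is given by pulling back to $Y$, multiplying with $\xi$, and integrating over $X$. If $\xi$ agrees with $\kappa$ over $N_0$, then this map extends $T_0$. Such a $\xi$ exists if the boundary $\partial\kappa\in K_{3n-1}(Z)$ maps to zero in $K_{3n-1}(\Omega|_\Delta)$.

\subsection{A vanishing theorem}

\subsubsection{}
The following is a version in $K$-homology of the vanishing theorem of \cite{ffy}.

Let $M$ be a closed Riemannian spin manifold of even dimension, and let $P$ be a hermitian line bundle with connection on $M$. Consider finitely many open sets $O_\alpha\subset M$. Let each carry an isometric circle action of period one, with generator $v_\alpha$, which lifts to the spin structure. Let $\rho_\alpha\in C_c^\infty(O_\alpha)$ be real functions with $\sum\rho_\alpha^2>0$. Assume the following.
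\begin{enumerate}
\item[(i)] The $\alpha$-th action preserves $O_\alpha\cap O_\beta$ and $\rho_\beta$, and it commutes with the $\beta$-th action.
\item[(ii)] On every intersection of sets $O_\alpha$, the linear relations between the corresponding vectors $v_\alpha(x)$ are locally independent of $x$.
\item[(iii)] The curvature of $P$ vanishes on all pairs $(v_\alpha,v_\beta)$. On $\supp\rho_\alpha$ the holonomy around the $\alpha$-th circle is different from $1$.
\end{enumerate}
Let $\cA\subset C(M)$ be the closure of the algebra of smooth functions $h$ with $\rho_\alpha v_\alpha(h)=0$ for all $\alpha$.

\begin{prop}\label{vanish}
The class of the Dirac operator $D$ twisted by $P$ vanishes in $KK(\cA,\C)$.
\end{prop}
\proof
Let $L_\alpha$ be the Lie derivative along $v_\alpha$ on spinors, coupled with the covariant derivative on $P$. These operators are skew-symmetric. They commute with each other, with the $\rho_\beta$, and with the Clifford multiplications $c(v_\beta)$. Put
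$$Q:=\sum_\alpha\rho_\alpha^2c(v_\alpha)L_\alpha\ ,\qquad D_t:=D+tQ\quad(t\ge0)\ .$$
The operator $D_t$ is odd and symmetric. Its symbol is $\zeta\mapsto c(\zeta+t\sum\rho_\alpha^2\zeta(v_\alpha)v_\alpha)$, so it is elliptic. For the smooth functions $h$ which generate $\cA$ we have $[D_t,h]=c(dh)$, independently of $t$.

\emph{The cross term.} We have $Dc(\rho_\alpha^2v_\alpha)+c(\rho_\alpha^2v_\alpha)D=-2\rho_\alpha^2\nabla_{v_\alpha}+b_\alpha$, where $b_\alpha$ has order zero and $|b_\alpha|\le C|\rho_\alpha|$. The operators $L_\alpha-\nabla_{v_\alpha}$ and $[D,L_\alpha]$ also have order zero. Therefore
$$\langle(DQ+QD)\phi,\phi\rangle\ge\sum_\alpha\left(2\|\rho_\alpha L_\alpha\phi\|^2-C\|\rho_\alpha L_\alpha\phi\|\|\phi\|-C\|\phi\|^2\right)\ge-C'\|\phi\|^2\ .$$

\emph{A lower bound for $Q$.} The sets $M_J:=\{x:\rho_\alpha(x)\ne0\Leftrightarrow\alpha\in J\}$ partition $M$. The torus generated by the circles in $J$ acts isometrically on $M_J$, and $Q$ differentiates only along its orbits. So it suffices to bound $Q$ from below on each orbit, uniformly.

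Decompose the sections over the orbit of $x\in M_J$ into joint eigenspaces $L_\alpha=i\xi_\alpha$, $\alpha\in J$. By (ii) we have $\xi_\alpha=\xi(v_\alpha(x))$ for a linear form $\xi$. By (iii), and since the circles lift to the spin structure, $|\xi_\alpha|$ is bounded below by a positive constant. On the eigenspace,
$$Q=ic(w)\ ,\qquad w=\sum_{\alpha\in J} y_\alpha v_\alpha\ ,\qquad y_\alpha:=\rho_\alpha^2\xi_\alpha\ .$$
The norm of $y=(y_\alpha)$ is bounded below. We claim that $|w|/|y|$ is bounded below, too.

Otherwise there is a sequence of such data with $|w|/|y|\to0$. Passing to a subsequence, we may assume that $J$ and the signs of the $\xi_\alpha$ are constant, that $x\to x^\infty\in\bigcap_{\alpha\in J}O_\alpha$, and that $y/|y|\to y^\infty$. Then $\sum y^\infty_\alpha v_\alpha(x^\infty)=0$. By (ii) this relation also holds at the points $x$ late in the sequence. Applying $\xi$ gives $\sum y_\alpha^\infty\xi_\alpha=0$. But all terms of this sum are non-negative and one is positive. This proves the claim. Hence $\|Q\phi\|\ge\delta\|\phi\|$ for some $\delta>0$.

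\emph{Conclusion.} We have shown that $D_t^2\ge\delta^2t^2-C't$. So the resolvents of $D_t$ form a norm-continuous family of compact operators which tends to zero as $t\to\infty$. The commutators with the generators of $\cA$ are uniformly bounded. Thus $(D_t)$ is an unbounded Kasparov $(\cA,C[0,\infty])$-module. Its fiber at $0$ is $D$ and its fiber at $\infty$ is zero. \hB

\subsection{Extension of the kernel}

\subsubsection{}\label{average}
Let $\Gamma_a$ be the torus spanned by all $V_i^a$ and $\hat V_i^a$. It acts on the part of $Y$ over $U_a\times U_a$. These actions commute, since they are translations on a dense set. Choose relatively compact open sets $U'_a\subset U_a$ which still cover $\Delta$. We call an object on $Y$ \emph{invariant} if, for every $a$, it is $\Gamma_a$-invariant over some neighborhood of the closure of $U_a'\times U_a'$.

Invariant objects are produced by successive averaging, as for $F$-structures \cite{cg}. Put $\Pi_0:=\mathrm{id}$ and
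$$\Pi_a:=(\chi_a\Av_a+1-\chi_a)\circ\Pi_{a-1}\ ,$$
where $\Av_a$ is the average over $\Gamma_a$. The smooth cutoff $\chi_a$ equals $1$ over a neighborhood of the closure of $U'_a\times U'_a$, and its support can be taken arbitrarily close to this set. To construct it, pull back a cutoff from $N\times N$, approximate it by a smooth function, apply $\Pi_{a-1}$ and $\Av_a$, and compose with a smooth step function. Then $\chi_a$ has the invariance of steps $1,\dots,a$, so step $a$ preserves the invariance obtained earlier. This has three consequences.
\begin{itemize}
\item There is an invariant Riemannian metric on $Y$. We fix one.
\item Continuous invariant functions are locally uniform limits of smooth invariant functions.
\item A line bundle on an invariant open set has a connection with invariant curvature. Here one replaces the curvature $R$ by $R+d(\chi_ah_aR)$ in step $a$, where $h_a$ is the usual homotopy operator with $\Av_aR-R=dh_aR$.
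\end{itemize}

For small $s_0>0$ the function $\psi:=\min(\mathrm{dist}(\cdot,Z),s_0)$ is invariant. Bounding the distance between $f(x)$ and $\hat f(\hat x)$ by a function of $\psi$, we get arbitrarily small invariant neighborhoods of $W$. We fix a connection on $P$ with invariant curvature $R$ on such a neighborhood.

\subsubsection{}
For $\lambda$ in the lattice of $\Gamma_a$ let $v_\lambda$ be the generating vector field, and let $h_\lambda$ be the holonomy of $P$ around its orbits. We extend the notation $\theta_\lambda$ multiplicatively to this lattice, using $\theta_{\hat\lambda}(x)^{-1}$ for $\hat\lambda\in\hat V_i^a$. We choose the sign of the holonomy so that $h_\lambda$ and $\theta_\lambda$ are homotopic on the smooth fibers of $\Omega$. This is possible because $P$ has the Poincar\'e class there.

\begin{lem}\label{holo}
Near $W$ we have $R(v_\lambda,v_{\lambda'})=0$. On $W$ there are continuous invariant real functions $\mu_\lambda$, defined over a neighborhood of the closure of $U'_a$, with $h_\lambda e^{2\pi i\mu_\lambda}=\theta_\lambda$. They are additive in $\lambda$, also for elements from different charts.
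\end{lem}
\proof
Since $R$ is closed and invariant, $R(v_\lambda,v_{\lambda'})$ is locally constant. At a point of a smooth fiber it is proportional to the value of the Poincar\'e class on $\lambda\wedge\lambda'$. This value is zero by condition 1. The smooth fibers are dense in $W$, and the first assertion follows. Consequently $h_\lambda$ is invariant and multiplicative in $\lambda$. The same is true for $\theta_\lambda$.

Fix trivializations of $P$ on $X^\#\times_N\hat\sigma$ and on $\sigma\times_N\hat X^\#$. They provide a logarithm of $h_\lambda$ along the section $(\sigma,\hat\sigma)$ which is additive in $\lambda$. Along this section $\theta_\lambda=1$. Since $\theta_\lambda/h_\lambda$ is null-homotopic on the smooth fibers, its logarithm extends uniquely from the section to $\Omega|_{N_0}$. The complement of this set in the manifold $W$ has codimension at least two, so the logarithm extends continuously to $W$. Additivity follows from uniqueness. Invariance follows from continuity along the orbits. \hB

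\subsubsection{}
We can now complete the proof of Theorem \ref{main}.

\begin{prop}\label{extn}
In case (b), $T_0$ extends to a map $F\to\hat F$ over $N$.
\end{prop}
\proof
Embed $Y$ smoothly into a Euclidean space. We will show that $\partial\kappa$ maps to zero in $K_*(Z')$ for every compact polyhedral neighborhood $Z'$ of $Z$.

This suffices. Indeed, the image of $\partial\kappa$ in $K_*(\Omega|_\Delta)$ then lies in the $\lim^1$-term of the Milnor sequence for the polyhedral neighborhoods of $\Omega|_\Delta$. The $\lim^1$ of a tower of finitely generated groups is divisible. On the other hand $K^*(\Omega|_\Delta)$ is finitely generated, by Lemma \ref{simple} and the K\"unneth formula for the fibers. Hence so is $K_*(\Omega|_\Delta)$. So the $\lim^1$-term vanishes and \ref{kernel} applies.

\emph{Choice of circles.} Only finitely many stabilizers of $\Gamma_a$ occur over the closure of $U_a'$. For each of them, and each $i$, choose generators of the lattice of those $\lambda\in V_i^a$ whose circles it contains. Do the same for $\hat V_i^a$. We get a finite list of triples $\alpha=(a,i,\lambda)$. For $\epsilon>0$ and $\lambda\in V_i^a$ put
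$$O_\alpha:=\{(x,\hat x)\in Y\mbox{ over }U_a'\times U_a'\ :\ x\notin\Sigma_i,\ |v_\lambda|<\epsilon,\ \theta_\lambda\ne1\}\ .$$
For $\lambda\in\hat V_i^a$ we require $\hat x\notin\hat\Sigma_i$ instead. These open sets are invariant.

Let $z\in\Sigma_i\times_N\hat\Sigma_i$. A point $(x,\hat x)\in W$ has $x\notin\Sigma_i$ or $\hat x\notin\hat\Sigma_i$. If it is close to $z$, then by condition 3 it lies in some $O_\alpha$. So for small $s>0$ the $O_\alpha$ cover the compact invariant set
$$W_s:=\Omega\cap\{s\le\psi\le2s\}\ .$$
Choose smooth invariant functions $\rho_\alpha$ with compact support in $O_\alpha$ such that $\sum\rho_\alpha^2>0$ on $W_s$. By condition 2, the linear relations between the $v_\alpha$ on an intersection of sets $O_\alpha$ are exactly those between the corresponding lattice vectors.

\emph{The control map.} Average the embedding of $Y$ successively over the circles $\alpha$, using invariant cutoffs which are supported in $O_\alpha$ and equal $1$ on $\supp\rho_\alpha$. We get a smooth map $\Phi$ with $\rho_\alpha v_\alpha(\Phi)=0$ for all $\alpha$. Near $Z$ it differs from the embedding by $O(\epsilon)$, since the list of circles does not depend on $\epsilon$. We take $\epsilon$, and then $s$, so small that the linear homotopy between these two maps sends $\{\psi\le2s\}$ into $Z'$.

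By naturality of the boundary map, the image of $\partial\kappa$ in $K_*(Z')$ is the desuspension of
$$(\Phi,\psi)_*\left(\kappa|_{\{s<\psi<2s\}}\right)\in K_*(Z'\times(s,2s))\ .$$
We must show that this class is zero.

\emph{Correction of the connection.} Let $w\in W_s$. By the description of the linear relations and the additivity in Lemma \ref{holo}, there is a covector at $w$ which takes the value $\mu_\alpha(w)$ on $v_\alpha$ for all $\alpha$ with $w\in\supp\rho_\alpha$. Using a partition of unity, and then averaging, we find a smooth invariant one-form $\eta$ such that $\eta(v_\alpha)$ is as close as we like to $\mu_\alpha$ on $W_s\cap\supp\rho_\alpha$.

We change the connection by $\eta$, so that $h_\alpha$ is multiplied by $e^{2\pi i\eta(v_\alpha)}$. The curvature still vanishes on the pairs $(v_\alpha,v_\beta)$, because $\eta$ is invariant. On $W_s\cap\supp\rho_\alpha$ the new holonomy is close to $\theta_\alpha$, and hence different from $1$. By compactness this remains true near $W_s$.

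\emph{Application of the vanishing theorem.} Choose a smooth invariant function $g$ with regular value $0$ such that $g>0$ on $W_s$ and $\{g\ge0\}$ is a sufficiently small compact neighborhood of $W_s$. Then
$$M:=\{(w,t)\in Y\times\R\ :\ t^2=g(w)\}$$
is a closed spin manifold of dimension $4n$. With the data pulled back from $Y$ it satisfies (i)--(iii).

Let $\mathcal T$ be a thin tubular neighborhood of the diagonal of $N\times N$, restricted to a compact neighborhood of $\Delta$. The open set
$$M':=\{s<\psi<2s,\ (f,\hat f)\in\mathcal T\}$$
is contained in $\{g>0\}$. We consider it as a subset of the sheet $t>0$ of $M$. The map
$$\gamma:=(\Phi,\psi,f,\hat f):M'\to Z'\times(s,2s)\times\mathcal T$$
is proper. The components of $\Phi$ and the function $t$ belong to $\cA$. By \ref{average}, so do $\psi$ and all continuous functions of $(f,\hat f)$. Hence $\gamma^*$ maps $C_0(Z'\times(s,2s)\times\mathcal T)$ into $\cA$. Proposition \ref{vanish} gives $\gamma_*(P\cap[M'])=0$.

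We take the cap product with the Thom class of $\mathcal T$ and project to $Z'\times(s,2s)$. By the projection formula the result is $(\Phi,\psi)_*(\kappa|_{\{s<\psi<2s\}})$. This class therefore vanishes. \hB

\section{Examples}

\subsection{Mirror threefolds}

\subsubsection{}
To pass from $K$-theory to integral cohomology we need the following fact. It is asserted for Calabi--Yau threefolds in \cite{dm}. Treumann \cite[Section 2]{tr} points out a gap in the argument and suggests that it should hold for spin manifolds. We therefore give a proof.

\begin{prop}\label{six}
Let $X$ be a closed connected topological $6$-manifold with $w_1=w_2=0$. Then there are isomorphisms of abelian groups $K^0(X)\cong H^{even}(X,\Z)$ and $K^1(X)\cong H^{odd}(X,\Z)$.
\end{prop}
\proof
The Atiyah--Hirzebruch spectral sequence degenerates. Indeed, classes of degree $\le2$ always survive, and the remaining differential $H^3\to H^6=\Z$ has torsion image.

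Next, $X$ is $K$-orientable. In the homological spectral sequence $d_3[X]$ is dual to the Bockstein of $w_2$, so it vanishes. No differential hits $H_1$, as one sees by mapping to $S^1$ and to the spaces $B\Z/m\Z$.

So the rank and the pairing with a fundamental class split off $H^0$ and $H^6$ from $K^0(X)$. It remains to split the extension
$$0\to H^4(X,\Z)\to\Fil^2K^0/\Fil^6K^0\to H^2(X,\Z)\to0\ .$$
Let $c\in H^2(X,\Z)$ generate a cyclic summand of prime power order $m$, and let $L$ be its line bundle. From $L^m=1$ we get $m(L-1)\equiv-\binom m2(L-1)^2$ modulo $\Fil^6$. We must therefore show that $\binom m2c^2$ is divisible by $m$ in $H^4(X,\Z)$. This is clear for odd $m$.

Let $m=2^k$. By Poincar\'e duality modulo $m$ it suffices to show that $c^2x$ is even for every $x\in H^2(X,\Z/m\Z)$. The Wu formula gives $0=Sq^2(cx)=c^2x+cx^2$ modulo $2$. Let $\beta$ be the Bockstein operation on cohomology with coefficients in $\Z/m\Z$. It is a derivation, and $\beta(yx^2)=0$ for all $y\in H^1(X,\Z/m\Z)$ since $X$ is oriented. We can write $c=\beta y$ modulo $m$. Then $cx^2=y\,\beta(x^2)=2yx\,\beta x$, which is even. This proves the first assertion.

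Poincar\'e duality and the universal coefficient theorem give $\Tors K^1\cong\Tors K^0$ and $\Tors H^{odd}\cong\Tors H^{even}$. Since $K^1$ and $H^{odd}$ have the same rank, the second assertion follows. \hB

\begin{kor}\label{mirror}
Let $X\to B$ and $\hat X\to B$ be dual well-behaved $T^3$-fibrations over a closed connected oriented $3$-manifold, with sections in $X^\#$ and $\hat X^\#$. Then
$$K^0(X)\cong K^1(\hat X)\ ,\qquad K^1(X)\cong K^0(\hat X)\ .$$
If $X$ and $\hat X$ are spin, as is the case for Calabi--Yau manifolds, then also
$$H^{even}(X,\Z)\cong H^{odd}(\hat X,\Z)\ ,\qquad H^{odd}(X,\Z)\cong H^{even}(\hat X,\Z)\ .$$
\end{kor}
\proof
Apply Theorem \ref{main}(a) to the diagram with trivial twists, and then Proposition \ref{six}. \hB

In particular, in the spin case the group $\Tors H^2\oplus\Tors H^3$ is the same for $X$ and $\hat X$. The two summands need not be exchanged individually, as the examples in \cite{tr} show.

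\subsection{Local models in all dimensions}\label{models}

\subsubsection{}
Put $\mathfrak a_m:=\R^{m+1}/\R(1,\dots,1)$ and $A_m:=U(1)^{m+1}/U(1)$. The dual torus of $A_m$ is $\T_m:=\{t\in U(1)^{m+1}:\prod t_i=1\}$. For $u\in\mathfrak a_m$ let $I(u)$ be the set of indices at which $u$ is minimal. For a set $I$ of indices let $A^I\subset A_m$ be the subtorus on which the coordinates in $I$ are equal. Let $\T^I\subset\T_m$ be the subtorus supported on $I$.

Ruddat and Zharkov \cite{rz1} construct a homeomorphism $(u,\theta):(\C^*)^m\to\mathfrak a_m\times A_m$ which is isotopic to $(-\log|\cdot|,\arg)$. It carries the hypersurface $1+y_1+\dots+y_m=0$ onto a polyhedron with the following fiber $S_u$ over $u$. Decompose $A_m$ into cells by the subtori $\theta_i=\theta_l$. Then $S_u$ is the union of the duals of those cells which are not contained in $A^{I(u)}$. In particular $S_u$ is disjoint from $A^{I(u)}$, and its complement deformation retracts onto this subtorus.

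\subsubsection{}
As in \cite{rz2} we consider
$$X_{m,k}:=\{x_0\cdots x_k=1+y_1+\dots+y_m\}\subset\C^{k+1}\times(\C^*)^m\ ,$$
$$f:=\left(u(y),(|x_0|^2,\dots,|x_k|^2)\right):X_{m,k}\to\mathfrak a_m\times\mathfrak a_k\ .$$
The torus $\T_k$ acts on the coordinates $x$. The smooth fibers are principal $\T_k$-bundles over $A_m$. The local monodromy at $(u,v)$ is generated by the transvections $\mathrm{id}\pm(\theta_i-\theta_l)\otimes(e_p-e_q)$ with $i,l\in I(u)$ and $p,q\in I(v)$. The dual fibration is $X_{k,m}$.

The equations $\theta(y)=0$ and $x_1,\dots,x_k>0$ define a section. We give the smooth fibers linear structures for which $\T_k$ acts by translations and $\theta$ is a homomorphism.

\begin{prop}
The fibrations $X_{m,k}$ and $X_{k,m}$ are simple and satisfy the conditions of Definition \ref{toric}. The same holds for products of such pairs with each other and with dual torus bundles.
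\end{prop}
\proof
Take $r=1$, $V=H_1(\T_k,\Z)$ and $\hat V=H_1(\T_m,\Z)$. Let $\Sigma$ be the set where at least two of the $x_p$ vanish. The action of $\T_k$ is free outside $\Sigma$. It preserves the holomorphic volume form, so it lifts to the spin structure. The characters are the components of $\theta$. This gives conditions 1 and 2.

The stabilizer of a point of $\Sigma$ over $(u,v)$ is $\T^{I(v)}$. A point of $\hat\Sigma$ over $(u,v)$ has its angle in $S_v$, hence outside $A^{I(v)}$. So $\theta_p\ne\theta_q$ at this point for some $p,q\in I(v)$, and $\lambda=e_p-e_q$ satisfies condition 3.

Outside $\Sigma$ the map $f$ is a submersion with connected fibers, and $\Sigma$ has codimension four. At every point of $W$ one of the two maps is a submersion. This gives condition 4.

The fiber over $(u,v)$ is obtained from $A_m\times\T_k$ by collapsing $\T^{I(v)}$ over $S_u$. The map $H^*(A_m)\to H^*(S_u)$ is surjective, and its kernel is the ideal $\mathcal I$ generated by the class dual to $A^{I(u)}$. By the Mayer--Vietoris sequence, the cohomology of the fiber is the subgroup
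$$H^*(A_m)\otimes H^*(\T_k/\T^{I(v)})+\mathcal I\otimes H^*(\T_k)$$
of $H^*(A_m\times\T_k)$. A class is fixed by the monodromy exactly if its contraction with every $e_p-e_q$, $p,q\in I(v)$, is annihilated by every $\theta_i-\theta_l$, $i,l\in I(u)$. This condition describes the same subgroup. Hence $f$ is simple.

For a product, let $\Sigma_i$ and $V_i$ come from the $i$-th factor. Then $W$ is the product of the corresponding manifolds. Conditions 1--4 hold factor by factor, and simplicity follows from the K\"unneth formula. \hB

\subsubsection{}
Suppose that a dual pair is locally isomorphic to such products, compatibly with the smooth and linear structures and with a numbering of the branches $\Sigma_i$. Suppose also that the spin structures required in Section 4 exist. Choose the $U_a$ so small that any of them with a common point lie in one chart. Let $V_i^a$ and $\hat V_i^a$ be generated by the stabilizers in the $i$-th factor which occur over $U_a$. Then Definition \ref{toric} is satisfied, and Theorem \ref{main} applies. No global splitting of the fibers into the factors $A_m$ and $\T_k$ is needed.

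\end{document}
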